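# A short proof of the bracket bound for multi-crossing number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, Capovilla-Searle, Freeman, Irvine, Petti, Vitek, Weber and Zhang proved that $\operatorname{span}\langle K\rangle\le(\lfloor n^2/2\rfloor+4n-8)\,c_n(K)$ for all $n\ge3$. We give a short proof from the defining properties of the Kauffman bracket. The quadratic term comes from counting endpoints in four quadrants, and the linear term from an Euler characteristic.

## 1. Introduction

An *$n$-crossing* is a point of a link projection through which $n$ strands pass straight, at distinct heights. The number $c_n(K)$ is the least number of crossings in a diagram of $K$ that has only $n$-crossings. The *span* of the Kauffman bracket $\langle K\rangle$ is the difference between its highest and lowest exponents. It is a link invariant.

**Theorem** ([3, Theorem 4.1]). *Let $n\ge3$. If a link $K$ has a connected diagram with $c$ crossings, all of them $n$-crossings, then*

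$$\operatorname{span}\langle K\rangle\le\left(\left\lfloor \frac{n^2}{2}\right\rfloor+4n-8\right)c .$$

*In particular, this holds with $c=c_n(K)$ for every knot or non-split link $K$.*

Connectedness is also assumed in the original proof [3, Theorem 3.1]. It is necessary, since the crossingless two-component unlink has span $4$.

**Previous work.** The classical bound $\operatorname{span}\langle K\rangle\le 4c_2(K)$ is due to Kauffman [4], Murasugi [5] and Thistlethwaite [7]. Turaev [8] reproved it using a surface built from two states. Adams proved the cases $n=3$ and $n=4$ from explicit skein relations [1, 2]. Sorsen and Zupan [6] studied the degrees in the bracket expansion of one particular $n$-crossing, the half twist. The only proof for general $n$ that I know of is the original one [3], which uses fourteen lemmas.

**What is new.** The contribution is the proof, which simplifies [3] in three places.

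1. The main difficulty is to show that the exponents in the expansion of one $n$-crossing differ by at most $\lfloor n^2/2\rfloor$. In [3, Lemmas 2.2–2.5] this requires arc surgery, its inverse, and an analysis of the rotations of a strand. We replace all of these by one count of endpoints (Lemma 1). The bound then takes the form $2uv$ with $u+v=n$, and the induction needs neither even and odd cases nor computed skein relations (Lemma 2).
2. To reach the constant $-8$, [3, Lemmas 3.5–3.8] shows that the maximal and minimal terms of a certain partial order are far apart. We need no partial order. We allow two terms to be close, and observe that the bound for $n-1$ strands then pays for the loss (Lemma 3).
3. One Euler characteristic computation, adapted from Turaev's, replaces the metric on splits and the induction on crossings in [3, Lemmas 3.2–3.4] (Lemma 4).

From [3] we keep the strand-by-strand expansion and the idea of trading the exponent gap against intersections with a test strand. We also use two observations made there: a gain in intersections forces certain smoothings, and the extreme smoothings of the top strand turn its ends in opposite directions. No result of [3] is assumed.

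## 2. Expanding one strand at a time

The bracket [4] satisfies

$$\langle D\rangle=A\langle D_A\rangle+A^{-1}\langle D_B\rangle$$

at each ordinary crossing. It takes the value $(-A^2-A^{-2})^{k-1}$ on $k$ disjoint circles, and it is invariant under Reidemeister moves II and III. A traveller who approaches a crossing along the overstrand, from either side, turns **left** in the $A$-smoothing and **right** in the $B$-smoothing.

A *matching* is a finite set of disjoint straight chords in a round disc. To *add* a chord $O$ with two new endpoints to a matching $S$, lay $O$ over $S$, choose a smoothing at each crossing, and straighten the resulting arcs. No closed curve appears, because $S\cup O$ is a forest. So the result is again a matching. The *exponent* of this step is the number of $A$-smoothings minus the number of $B$-smoothings.

A *resolution* of chords $O_1,\dots,O_m$ is a way of adding them, in this order, to the empty matching. Its exponent is the sum of the exponents of its steps.

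Let $D$ be the diagram in the theorem. If $c=0$, it is a circle and there is nothing to prove. Otherwise, draw a small disc around each crossing. Perturb the strands in it to pairwise crossing chords $O_1,\dots,O_n$, numbered from lowest to highest, with endpoints in general position. Outside the discs, $D$ consists of $nc$ disjoint arcs.

A *state* $\sigma$ is a choice of resolution in each disc. Write $P(\sigma)$ for its total exponent and $|\sigma|$ for the number of circles it produces. Each straightening takes place beneath the chords not yet added, so it is achieved by moves II and III. Hence

$$\langle D\rangle=\sum_\sigma A^{P(\sigma)}(-A^2-A^{-2})^{|\sigma|-1}.\tag{1}$$

## 3. The quadratic term

For a matching $S$ and a chord $L$ avoiding its endpoints, let $S\cdot L$ be the number of chords of $S$ that cross $L$. This has the same parity as the number of endpoints of $S$ on either side of $L$. So if $S$ and $T$ are matchings with the same endpoints, then

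$$F(L)=S\cdot L+T\cdot L$$

is even.

**Lemma 1.** *Let $S,T$ be matchings with the same $2m$ endpoints. Add a chord $O$ to both, obtaining $S',T'$ by steps of exponents $\alpha,\beta$. Put $F'(L)=S'\cdot L+T'\cdot L$. If $F'(L)>F(L)$, then*

$$F'(L)=F(L)+2\qquad\text{and}\qquad \alpha-\beta\le 2m-F(L).$$

*Proof.* Move $L$ slightly so that it avoids all crossings. Before straightening, the two smoothed pictures together meet $L$ in $F(L)+2$ points if $L$ crosses $O$, and in $F(L)$ points otherwise. Straightening reduces the number of intersections of each arc with $L$ to its remainder modulo $2$. So the hypothesis implies that $L$ crosses $O$, that $F'(L)=F(L)+2$, and that *no smoothed arc meets $L$ twice*.

Picture $O$ as vertical and $L$ as horizontal. They meet at the origin and cut the disc into quadrants NW, NE, SW, SE. We claim that, in both $S$ and $T$,

> every NW–SE chord is $A$-smoothed, and every NE–SW chord is $B$-smoothed.

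Call these chords *diagonal*. They are the chords that cross both $O$ and $L$. Walk along $O$ away from the origin, in either direction. The diagonal chords are met before any others, because each bounds a triangle with $O$ and $L$, and a disjoint chord entering this triangle through $O$ must leave through $L$.

At the first diagonal chord, the arriving arc has already met $L$ at the origin. It must therefore turn onto the half of the chord that misses $L$. The other half, which meets $L$, is then joined to the next segment of $O$. So the same argument applies at the next diagonal chord, and so on. Whether we walk north or south, a turn into NW or SE is a left turn, and a turn into NE or SW is a right turn. This proves the claim.

Now consider what each chord of $S$ contributes to $S\cdot L+\alpha$.

| Chord | Contribution | Endpoints in NW $\cup$ SE |
|---|---|---|
| NW–SE | $1+1=2$ | $2$ |
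| NE–SW | $1-1=0$ | $0$ |
| between adjacent quadrants | at most $1$ | $1$ |
| within one quadrant | $0$ | $0$ or $2$ |

Thus $S\cdot L+\alpha$ is at most the number of endpoints in NW $\cup$ SE. In the same way, $T\cdot L-\beta$ is at most the number of endpoints in NE $\cup$ SW. Adding gives $F(L)+\alpha-\beta\le2m$. ∎

**Lemma 2.** *The exponents $s,t$ of any two resolutions of $O_1,\dots,O_m$ satisfy $s-t\le\lfloor m^2/2\rfloor$.*

*Proof.* Let $S,T$ be the resulting matchings. We show by induction that there are integers $u,v\ge0$ with

$$u+v=m,\qquad s-t\le 2uv,\qquad F(L)\le 2u\ \text{ for all }L.$$

This suffices, since $2uv\le\lfloor m^2/2\rfloor$. For $m=0$, take $u=v=0$. Now add one more chord $O$, with notation as in Lemma 1. The difference $s-t$ changes by $\alpha-\beta$.

Suppose that $F'(L)\le2u$ for all $L$. There are $F(O)$ new crossings in all, so $\alpha-\beta\le F(O)\le2u$. Hence the pair $(u,v+1)$ works.

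Otherwise $F'(L)>2u\ge F(L)$ for some $L$. Since $F(L)$ is even, Lemma 1 gives $F(L)=2u$ and $\alpha-\beta\le2m-2u=2v$. It also gives $F'\le F+2\le2u+2$ on every chord. Hence the pair $(u+1,v)$ works. ∎

## 4. The linear term

Let $S,T$ be matchings on the same $2n$ points. As an abstract graph, their union consists of disjoint cycles, where a common chord counts as a cycle of length two. Let $\lambda(S,T)$ be the number of cycles.

The cycles partition the $n$ chords of $S$, and a chord is alone in its part exactly when it belongs to $T$. So $\lambda\le n$, with equality only if $S=T$. Moreover, $\lambda\le n-2$ if at least three chords of $S$ are not in $T$.

**Lemma 3.** *Let $n\ge3$. Take two resolutions of an $n$-crossing, with matchings $S,T$ and exponents $s,t$. Suppose that the top chord $O=O_n$ is added using only $A$-smoothings in the first, and only $B$-smoothings in the second. Then*

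$$s-t+2\lambda(S,T)\le\lfloor n^2/2\rfloor+2n-4 .$$

*Proof.* Let $f$ and $g$ be the numbers of crossings smoothed when $O$ is added in the two resolutions. There are $n-1$ endpoints on each side of $O$, so $f\equiv g\equiv n-1\pmod 2$. Picture $O$ as running north from $p$ to $q$.

*Case 1: $\max(f,g)\ge2$.* By Lemma 2, it suffices to show that $\lambda\le n-2$. Reflection exchanges the roles of $A$ and $B$, so we may assume $f\ge2$. In the first resolution, let $O$ cross the chords $w_1e_1,\dots,w_fe_f$ in this order, with $w_i$ to the west and $e_i$ to the east. Turning left at every crossing shows that $S$ contains

$$pw_1,\quad e_1w_2,\quad\dots,\quad e_{f-1}w_f,\quad e_fq .$$

In $T$, either $p$ is joined to $q$, or $p$ is joined to an eastern point and $q$ to a western one. So neither $pw_1$ nor $e_fq$ is in $T$.

Suppose that every other chord of $S$ were in $T$. Then $T$ would pair $p,w_1,e_f,q$ among themselves. It would also contain $e_1w_2$, which separates $p,w_1$ from $e_f,q$. This forces $pw_1\in T$, a contradiction. So at least three chords of $S$ are not in $T$, as required.

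*Case 2: $f,g\le1$.* By parity, $f=g$. If $f=1$, then $p$ is joined to opposite sides of $O$ in $S$ and $T$, so $S\ne T$. Thus $\lambda\le n-f$ for both values of $f$. Lemma 2, applied to the lower $n-1$ chords, gives

$$s-t+2\lambda\le\lfloor (n-1)^2/2\rfloor+2f+2(n-f)=\lfloor (n-1)^2/2\rfloor+2n .$$

This suffices for $n\ge4$, because $\lfloor n^2/2\rfloor-\lfloor (n-1)^2/2\rfloor=2\lfloor n/2\rfloor\ge4$.

If $n=3$, parity gives $f=g=0$. Only one smoothing of the crossing of $O_1$ and $O_2$ gives a matching that misses $O$. So $s=t$, and $s-t+2\lambda\le6$, as required. ∎

**Lemma 4.** *Let $\sigma,\tau$ be states of $D$, with matchings $S_x,T_x$ at the crossing $x$. Put $\lambda_x=\lambda(S_x,T_x)$. Then*

$$|\sigma|+|\tau|-2\le\sum_x(\lambda_x+n-2).$$

*Proof.* Form an abstract graph whose vertices are the $2nc$ endpoints on the boundaries of the discs. Give it $nc$ edges of each of three colours: the arcs of $D$ outside the discs, the chords of all the $S_x$, and the chords of all the $T_x$. Every vertex meets one edge of each colour.

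Attach a disc along every two-coloured cycle. Two discs meet along each edge and three fit around each vertex, so the result is a closed surface $\Sigma$. Its Euler characteristic is

$$\chi(\Sigma)=2nc-3nc+|\sigma|+|\tau|+\sum_x\lambda_x .$$

If at each $x$ we joined the $\lambda_x$ cycles of $S_x\cup T_x$ by $\lambda_x-1$ extra edges, the graph would become connected, because $D$ is connected. So $\Sigma$ has at most $1+\sum_x(\lambda_x-1)$ components. Each has Euler characteristic at most $2$. Therefore

$$-nc+|\sigma|+|\tau|+\sum_x\lambda_x\le 2+2\sum_x(\lambda_x-1),$$

which rearranges to the claim. ∎

## 5. Proof of the theorem

Choose a state $\sigma$ maximizing $P(\sigma)+2|\sigma|$ and a state $\tau$ minimizing $P(\tau)-2|\tau|$.

The top chord of each crossing is added last, so its smoothings can be changed without affecting any other choice. Changing one of them from $B$ to $A$ raises $P$ by $2$ and changes the number of circles by one. This decreases neither of the two quantities above. We may therefore assume that the top chords have only $A$-smoothings in $\sigma$ and only $B$-smoothings in $\tau$.

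Let $s_x,t_x$ be the exponents of $\sigma,\tau$ at the crossing $x$. Using (1), Lemma 4 and Lemma 3 in turn,

$$
\begin{aligned}
\operatorname{span}\langle K\rangle
&\le P(\sigma)-P(\tau)+2\bigl(|\sigma|+|\tau|-2\bigr)\\
&\le\sum_x\bigl(s_x-t_x+2\lambda_x+2n-4\bigr)\\
&\le\bigl(\lfloor n^2/2\rfloor+4n-8\bigr)\,c. \qquad ∎
\end{aligned}
$$
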